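\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Inapproximability of Layer Minimization\\ in Ortho-Radial Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ortho-radial drawing} places a plane graph on a grid of concentric circles and rays. Its shape is described by an \emph{ortho-radial representation}, which fixes all angles but no lengths. Chang (ICALP 2023, TheoretiCS 2025) showed how to draw such a representation in near-linear time, and asked whether the number of circles, or \emph{layers}, can be minimized in polynomial time.

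We show that this number cannot even be usefully approximated. For every $\eps>0$, it is NP-hard to distinguish $n$-vertex representations that fit on $n^{\eps}$ layers from those that need $n^{1-\eps}$ layers. The exponent is optimal, since no drawing has more than $n$ layers.

The construction also determines the approximability of classical planar \emph{orthogonal compaction}. Height, area, total edge length, and maximum edge length are all NP-hard to approximate within $n^{1-\eps}$, while a factor of $n$ is trivial. All results hold for biconnected graphs of maximum degree three.
\end{abstract}

\section{Introduction}

A \emph{plane graph} is a graph with a prescribed planar embedding. In an \emph{orthogonal drawing}, its edges follow the lines of the integer grid without crossing. In an \emph{ortho-radial drawing}, they follow circles around the origin and rays from the origin, and the origin itself is not used. The first style is standard for circuits and diagrams. The second suits transit networks with ring lines.

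\paragraph{The metric step}
The topology-shape-metric framework of Tamassia~\cite{Tam} computes an orthogonal drawing in three steps. It chooses an embedding, then an \emph{orthogonal representation} that fixes the angles, and finally the edge lengths. Barth, Niedermann, Rutter, and Wolf~\cite{BNRW} carried this framework over to ortho-radial drawings. We study the last step. The task of choosing the lengths so that the drawing becomes small is called \emph{compaction}.

\subsection{Layer minimization}

The \emph{layers} of an ortho-radial drawing are the circles that contain vertices. Their number determines how far apart the rings of a map of a given diameter can be placed.

Chang~\cite{Chang} gave an $O(n\log^2 n)$-time algorithm that finds a drawing of an ortho-radial representation whenever there is one. If the circular segments of the representation can be ordered into a \emph{good sequence}, the algorithm can be made to use the fewest possible layers. Otherwise it inserts virtual edges, and the number of layers depends on which ones it picks. Chang asked whether the minimum can always be found in polynomial time. He also asked how far the theory of orthogonal compaction extends to ortho-radial drawings.

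We answer the first question in the negative, assuming $\mathrm{P}\ne\mathrm{NP}$. No polynomial-time algorithm comes within a factor $n^{1-\eps}$ of the minimum (Theorem~\ref{thm:layers}). In the worst case, an arbitrary choice of virtual edges is therefore about as good as any efficient one. The obstruction already exists in the plane, where it gives the same optimal exponent for the four standard objectives of orthogonal compaction (Theorem~\ref{thm:plane}).

\subsection{Previous methods}

Patrignani~\cite{Pat} proved that it is NP-hard to minimize the area, the total edge length, or the maximum edge length for a planar orthogonal representation. Evans et al.~\cite{Evans} showed that compaction remains hard for cycles. These are results about exact optimization, and their objectives charge for space in both directions. In layer minimization, one direction is free: any number of rays may be used.

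Bannister, Eppstein, and Simons~\cite{BES} proved inapproximability factors of $n^{1/3-\eps}$ and $n^{1/2-\eps}$ for several versions of \emph{nonplanar} compaction, including the minimization of rows. In their model a compaction may create crossings and reverse edges, and their reductions from graph coloring use this freedom. We know of no published superconstant inapproximability bound for the planar problem in which the representation must be preserved.

\subsection{Our new method}

Our reduction uses only the constraints that a shape imposes on the \emph{vertical order} of its parts.

\paragraph{Two faces}
We use two special face shapes. In the first, one horizontal side must lie below at least one of two other sides. This lets the property of being high in the drawing travel along a route that chooses between branches. The second shape prevents the route from visiting both of two prescribed places, unless a designated part of the drawing is pushed up. Finding a route that avoids all such pairs is NP-hard.

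\paragraph{A one-sided gap}
From a formula we obtain a \emph{block} with one special vertical edge $\sigma$ and many vertical edges called \emph{rails}. If the formula is satisfiable, no rail has to be stacked on top of $\sigma$. Otherwise, every drawing has a rail entirely above $\sigma$.

It is essential that every violation involves the same edge $\sigma$. We can then nest $\tau$ blocks by repeatedly replacing $\sigma$ with another block. This multiplies the size by only $\tau$, and for an unsatisfiable formula it stacks $\tau$ rails on top of each other. Replacing the rails recursively by the whole construction turns this into a gap of $n^{1-\eps}$. The proof does not use the PCP theorem.

\subsection{Related work}

Orthogonal compaction is tractable for turn-regular representations~\cite{turn} and is fixed-parameter tractable in the number of so-called kitty corners~\cite{kitty}. Klau and Mutzel~\cite{KM} gave an integer programming formulation. Angelini et al.~\cite{span} study the related problem of bounding edge spans in layered upward drawings.

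We borrow several tools. The counting of small and large angles and the completion to an $st$-graph come from the work of Bertolazzi et al.~\cite{BDLM} on upward planarity, and were applied to compaction in~\cite{turn}. Our drawings are a form of visibility representation~\cite{TT}. Our intermediate problem is a planar case of finding a path that avoids forbidden pairs~\cite{GMO,Kov}. Amplifying a gap by substituting a graph into its own edges is familiar from the longest path problem~\cite{KMR}. The use of many parallel edges to convert height into total edge length is taken from~\cite{BES}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the terminology and states the main theorems. Section~\ref{sec:diagrams} encodes representations by directed graphs and analyzes the two special faces. Section~\ref{sec:routes} proves that the routing problem is NP-hard, and Section~\ref{sec:block} turns an instance of it into a block. Section~\ref{sec:amplify} amplifies the gap and proves the result on layers. Section~\ref{sec:plane} treats area and edge lengths. Section~\ref{sec:concl} lists open questions.

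\section{Preliminaries}\label{sec:prelim}

Bends can be treated as vertices of degree two, so all orthogonal and ortho-radial drawings in this paper are bend-free.

\paragraph{Representations}
An \emph{orthogonal representation} of a connected plane graph assigns a positive multiple of $90^\circ$ to each corner, with sum $360^\circ$ at every vertex. One directed edge is designated to point east. The \emph{rotation} of a face is the number of right turns minus the number of left turns, in units of $90^\circ$, along a boundary walk that has the face on its right.

\begin{lemma}[\cite{Tam}]\label{lem:tam}
An orthogonal representation has a drawing if and only if every inner face has rotation $4$ and the outer face has rotation $-4$. In that case a drawing can be computed in polynomial time.
\end{lemma}

An \emph{ortho-radial representation} assigns angles in the same way. It designates a \emph{central face}, which must contain the origin, and an \emph{outer face}, which must be unbounded. Optionally, it also designates a \emph{reference edge}, which must run clockwise on the outermost layer~\cite{Chang}.

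\paragraph{Objectives}
The \emph{rows} and \emph{columns} of an orthogonal drawing are the grid lines that meet its bounding box. Its \emph{height} is the number of rows, and its \emph{area} is the number of rows times the number of columns. Edge lengths are measured in grid units.

After deleting the rows and columns that contain no vertex, a drawing with $n$ vertices has height at most $n$, area at most $n^2$, and edges shorter than $n$. Every drawing has area at least $n$ and edges of length at least $1$. Hence height, area, total edge length, and maximum edge length can all be approximated within a factor $n$. By~\cite{BNRW,Chang}, so can the number of layers.

\paragraph{Planar $st$-graphs}
A \emph{planar $st$-graph} is an acyclic plane digraph with one source and one sink, both on the outer face. Split the outer face into a left and a right part, and direct each dual edge from left to right. Every vertex and every arc has a face to its left and a face to its right.

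Let $\xi$ and $\eta$ be distinct elements, each a vertex or an arc. Write $\xi\uparrow\eta$ if some directed path meets $\xi$ before $\eta$. Write $\xi\to\eta$ if there is a directed dual path, possibly of length zero, from the face to the right of $\xi$ to the face to the left of $\eta$.

\begin{lemma}[\cite{TP}]\label{lem:tp}
In a planar $st$-graph, $\uparrow$ and $\to$ are strict partial orders. Any two distinct elements are comparable in exactly one of them, and their union $\prec$ is a linear order.
\end{lemma}

Our main results are the following.

\begin{theorem}\label{thm:layers}
Fix $\eps>0$. Given a drawable ortho-radial representation of a simple biconnected graph with $n$ vertices and maximum degree three, it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item Some drawing has at most $n^{\eps}$ layers.
\item Every drawing has at least $n^{1-\eps}$ layers.
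\end{itemize}
This holds with distinct central and outer faces, whether or not a reference edge is prescribed.
\end{theorem}

\begin{theorem}\label{thm:plane}
Fix $\eps>0$. Given a drawable orthogonal representation of a simple biconnected graph with $n$ vertices and maximum degree three, each of the following is NP-hard to approximate within a factor $n^{1-\eps}$: the minimum height, the minimum area, the minimum total edge length, and the minimum length of a longest edge.
\end{theorem}

Theorem~\ref{thm:layers} is proved in Section~\ref{sec:amplify}, and Theorem~\ref{thm:plane} in Section~\ref{sec:plane}.

\section{Orthogonal drawings via diagrams}\label{sec:diagrams}

We describe our representations by digraphs in which vertices stand for horizontal segments and arcs stand for vertical edges.

\paragraph{Diagrams}
Consider a connected plane digraph, with parallel arcs allowed. Suppose that each vertex has a list of its incoming arcs and a list of its outgoing arcs, both read from left to right. The counter-clockwise order at the vertex must be the first list followed by the reverse of the second.

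A corner is \emph{small} if it lies between consecutive entries of one list, \emph{flat} if it lies between an incoming and an outgoing arc, and \emph{large} otherwise. Thus each source and each sink has exactly one large corner, and the other vertices have none. We call this structure a \emph{diagram} if it satisfies three conditions.
\begin{enumerate}
\item[(D1)] Every face is bounded by a simple cycle, possibly of length two.
\item[(D2)] Every inner face has exactly two more small corners than large corners.
\item[(D3)] The outer face has no small corner and exactly two large corners, at a source $\alpha$ and a sink $\omega$.
\end{enumerate}
We call $\alpha$ and $\omega$ the \emph{poles}. By (D3), the outer boundary consists of two directed paths from $\alpha$ to $\omega$.

\paragraph{The representation of a diagram}
For a diagram $D$, define an orthogonal representation $\RR(D)$ as follows. Each vertex $v$ becomes a straight horizontal path with $\deg(v)$ vertices, called the \emph{bar} of $v$. From west to east, these vertices receive first the incoming arcs of $v$, from the south, and then the outgoing arcs of $v$, to the north, each group in list order. Each arc becomes one vertical edge. The graph is simple, has maximum degree at most three, and has two vertices for every arc of $D$.

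\begin{lemma}\label{lem:basic}
The representation $\RR(D)$ is drawable, and its graph is biconnected. If $y(v)$ denotes the $y$-coordinate of the bar of $v$ in a drawing, then $y$ increases strictly along arcs, and $y(\alpha)\le y(v)\le y(\omega)$ for every $v$.
\end{lemma}

\begin{proof}
A small corner becomes two right turns and a large corner becomes two left turns. A flat corner becomes one turn of each kind. Hence (D2), (D3), and Lemma~\ref{lem:tam} give drawability. By (D1), every face of $\RR(D)$ is bounded by a simple cycle, so the graph is biconnected.

Since the graph is connected, the angles force all arcs to point north. The highest and lowest points of a drawing lie on the outer boundary, and every bar on that boundary belongs to a directed path from $\alpha$ to $\omega$.
\end{proof}

\paragraph{Completions}
A \emph{completion} of $D$ is a diagram $D'$ that arises by inserting arcs into inner faces of $D$ and has no large corner in an inner face. Its only source is $\alpha$ and its only sink is $\omega$. It is acyclic by Lemma~\ref{lem:basic}, so it is a planar $st$-graph. The inserted arcs play the role of the virtual edges in~\cite{Chang}.

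\begin{lemma}\label{lem:draw}
Let $D'$ be a completion of $D$, and let $y(v)$ be the length of a longest path from $\alpha$ to $v$ in $D'$. Assign integers $x(e)$ to the arcs of $D$, strictly increasing in the order $\prec$ of $D'$. Then $\RR(D)$ has a drawing with each bar at $y$-coordinate $y(v)$ and each vertical edge at $x$-coordinate $x(e)$.
\end{lemma}

\begin{proof}
At a vertex, consecutive entries of a list are related by $\to$, and each incoming arc is related to each outgoing arc by $\uparrow$. So the vertices of each bar appear in the prescribed order, and all angles are correct. It remains to exclude intersections.

Suppose that an element $\xi$ is $\uparrow$-incomparable with a vertex $v$, and let $e$ be an arc at $v$. Then $\xi$ is also $\uparrow$-incomparable with $e$. If $\xi\to v$, then $\xi\to e$, since otherwise $e\to\xi\to v$ would contradict Lemma~\ref{lem:tp}. In the same way, $v\to\xi$ implies $e\to\xi$.

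Distinct vertical edges have distinct $x$-coordinates. Suppose that an arc is not incident to $v$ and that its closed $y$-range contains $y(v)$. Then it is $\uparrow$-incomparable with $v$. It therefore lies on one side of all arcs at $v$ and misses the bar of $v$.

Finally, if $y(u)=y(v)$ and $u\neq v$, we may assume $u\to v$. Applying the observation twice shows that every arc at $u$ lies to the left of every arc at $v$. So the two bars are disjoint. The drawing is thus planar, and its outer face is the unique face of rotation $-4$.
\end{proof}

\paragraph{Substitution}
To \emph{replace} an arc $uv$ of a diagram $D$ by a diagram $P$, identify the poles of $P$ with $u$ and $v$, and put their lists in the place of $uv$. The inner faces of $P$ are unchanged, and the two faces of $D$ next to $uv$ gain only flat corners. So the result is a diagram. Completions of $D$ and $P$ combine to a completion of the result. Every drawing of the resulting representation contains a drawing of $\RR(P)$.

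\paragraph{Hexagons and decagons}
We use the following two kinds of inner faces, in either orientation.
\begin{itemize}
\item A \emph{hexagon} has the boundary cycle $(l,l',w,r',r,a)$ and the arcs
\[ ll',\ wl',\ wr',\ rr',\ ra,\ la. \]
Its corners at $w$ and $a$ are large, and the others are small.
\item A \emph{decagon} has the boundary cycle $(b,g,q',p',f,t,f',p,q,c)$ and the arcs
\[ bg,\ q'g,\ q'p',\ fp',\ ft,\ f't,\ f'p,\ qp,\ qc,\ bc. \]
Its corners at $q',p',p,q$ are large, and the others are small.
\end{itemize}
Both appear in Figure~\ref{fig:gadgets}. The next lemma gives the constraints that they impose.

\begin{lemma}\label{lem:faces}
Every drawing of $\RR(D)$ has the following properties.
\begin{enumerate}
\item[(a)] In a hexagon, $y(a)<\max\{y(l'),y(r')\}$.
\item[(b)] In a decagon, if $y(p)\ge y(t)$, then $y(p)<y(g)$, $y(b)<y(q)$, and $y(p')<y(t)$.
\end{enumerate}
\end{lemma}

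\begin{proof}
Each of these faces is drawn as a simple rectilinear polygon with one horizontal side for each vertex of its cycle in $D$. Both ends of this side are convex if the corner in $D$ is small, and both are reflex if it is large. Call a side a \emph{ceiling} if the polygon lies locally below it, and a \emph{floor} otherwise.

A highest side of the polygon is a ceiling with two convex ends. In a hexagon, only $l'$ and $r'$ qualify. This proves (a).

In a decagon, the ceilings are $g,q',t,q,c$ and the floors are $b,p',f,f',p$. Shoot vertical rays into the polygon, upward from the sides $p$ and $p'$ and downward from the side $q$. Each ray stops when it meets the boundary. Choose their $x$-coordinates to be distinct non-integers, so that the rays are disjoint and each ends in the interior of a horizontal side.

Give a side weight $+1$ if its ends are convex and weight $-1$ if they are reflex. Suppose that a ray from a side $u$ ends on a side $v$ of weight $\delta$. Let $S$ be the total weight of the sides strictly after $u$ and before $v$ in the listed cyclic order. The ray cuts off a polygon that contains these sides, one reflex end of $u$, one end of $v$, and two new convex corners. A simple rectilinear polygon has four more convex corners than reflex corners, so
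\[ 2S-1+\delta+2=4. \]
Hence $S=1$ if $\delta=1$, and $S=2$ if $\delta=-1$. The values of $S$ are as follows.
\[
\begin{array}{c|l|l}
\text{ray from}&\text{candidate side}:S&\text{possible ends}\\ \hline
p& q:0,\quad c:-1,\quad g:1,\quad q':2,\quad t:1& g,\ q',\ t\\
q& b:1,\quad p':2,\quad f:1,\quad f':3,\quad p:4& b,\ p',\ f\\
p'& t:1,\quad q:2,\quad c:1,\quad g:3,\quad q':4& t,\ q,\ c
\end{array}
\]

If $y(p)\ge y(t)$, the ray from $p$ must end on $g$ or $q'$. As $y(q')<y(g)$, we get $y(p)<y(g)$. In both cases this ray separates the sides $q,c,b$ from the sides $p',f,t,f'$. The other two rays do not cross it. So the ray from $q$ ends on $b$, and the ray from $p'$ ends on $t$. This gives the remaining two inequalities.
\end{proof}

\paragraph{Completing the two faces}
Table~\ref{tab:complete} gives two ways to insert arcs into each of these faces. In each row the new arcs do not cross. A new arc at a small corner has the same direction, incoming or outgoing, as the two arcs of that corner. Each large corner receives one arc, in the direction that was missing at its vertex, and is split into two flat corners. The last column lists the resulting faces, each as a pair of directed paths. Each of them has two small corners and no large corner.

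\begin{table}[ht]
\[
\begin{array}{l|l|l}
\text{choice}&\text{new arcs}&\text{resulting faces}\\ \hline
\text{hexagon, toward }l'& al',\ rw& (lal'\mid ll'),\ (ral'\mid rwl'),\ (rwr'\mid rr')\\
\text{hexagon, toward }r'& ar',\ lw& (rar'\mid rr'),\ (lar'\mid lwr'),\ (lwl'\mid ll')\\ \hline
\text{decagon, mode I}& bq',\ p'c,\ fq,\ pt& (bq'g\mid bg),\ (bq'p'c\mid bc),\ (fp'c\mid fqc),\\
&& (fqpt\mid ft),\ (f'pt\mid f't)\\
\text{decagon, mode II}& bq,\ pg,\ f'q',\ p't& (bqc\mid bc),\ (bqpg\mid bg),\ (f'pg\mid f'q'g),\\
&& (f'q'p't\mid f't),\ (fp't\mid ft)
\end{array}
\]
\caption{Completions of a hexagon and of a decagon.}\label{tab:complete}
\end{table}

\section{Finding a safe route}\label{sec:routes}

This section introduces the combinatorial problem that our diagrams will encode.

\paragraph{Track systems}
A \emph{track system} is a sequence of events that act on a left-to-right list of \emph{tracks} and \emph{links}. The list consists of a single track at the beginning and at the end. The events are:
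\begin{itemize}
\item A \emph{fork} replaces one track by two adjacent tracks.
\item A \emph{join} replaces two adjacent tracks by one track.
\item The \emph{opening} of a left link $\lambda$ replaces a track by $\lambda$ followed by a track.
\item The \emph{closing} of a left link $\lambda$ replaces $\lambda$ and a track immediately to its right by one track.
\item Openings and closings of \emph{right links} are the mirror images of the last two events.
\end{itemize}
Equivalently, we may draw the events as points at distinct heights, and the tracks and links as non-crossing upward curves. Each link then leaves a track on one side and arrives at a track from the same side.

A \emph{route} is a directed path of tracks from the initial track to the final track. It is \emph{safe} if there is no link for which it visits both the opening and the closing.

\begin{lemma}\label{lem:routes}
It is NP-hard to decide whether a track system has a safe route.
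\end{lemma}

\begin{proof}
De Berg and Khosravi~\cite{dBK} proved that satisfiability is NP-hard for formulas given in the following form, which we have rotated by $90^\circ$. Every clause has at most three literals, either all positive or all negative. The variables are disjoint segments on a vertical line. Each clause is a vertical segment joined to its variables by horizontal legs. Positive clauses lie to the left of the line, negative clauses lie to the right, and there are no crossings. By duplicating legs, we may assume that every clause has exactly three.

\paragraph{Variables}
A \emph{diamond} consists of a fork, a left and a right branch, and a join. Replace every variable by a diamond, and connect these diamonds in series. The left branch stands for false and the right branch for true. A leg meets a branch in a point that we call a \emph{port}. A route visits this port exactly when the literal of the leg is false.

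\paragraph{Clauses}
Consider a positive clause; negative clauses are treated by reflection. Replace its middle port by two tiny diamonds in series, and add three links.
\begin{enumerate}
\item A left link opens at the lowest port and closes on the left branch of the lower tiny diamond.
\item A right link opens on the right branch of the lower tiny diamond and closes on the right branch of the upper one.
\item A left link opens on the left branch of the upper tiny diamond and closes at the highest port.
\end{enumerate}
The second link can be drawn next to the two tiny diamonds. Since the positive clauses do not cross, the height intervals of all their first and third links are nested or disjoint. These links can thus be drawn upward, to the left of all tracks, without crossings. We obtain a track system in polynomial time.

\paragraph{Correctness}
Suppose that a safe route visits all three ports of a positive clause. The first link forces it to the right in the lower tiny diamond. The second link then forces it to the left in the upper one. It now visits both ends of the third link, a contradiction. The same holds for negative clauses, so a safe route defines a satisfying assignment.

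Conversely, follow a satisfying assignment through the variable diamonds, and consider a positive clause. If the route avoids the middle port, it avoids an end of each of the three links. Otherwise it avoids the lowest or the highest port. In the first case, go left and then right in the tiny diamonds, which avoids all three openings. In the second case, go right and then left, which avoids all three closings. With the reflected choices for negative clauses, the route is safe.
\end{proof}

\section{Constructing a block}\label{sec:block}

We now turn a track system into a diagram $B$, its \emph{block}, whose size is linear in the number of events.

\paragraph{The sweep}
We draw $B$ from bottom to top and maintain a left-to-right list of pending arcs. Each step creates a vertex that ends a consecutive run of pending arcs and starts a new run in its place. Either run may be empty. The two runs are the lists of the vertex.

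Between events, the pending list contains one \emph{track arc} for each track and two arcs for each link, in the order of the track system. It also contains one \emph{rail} in each gap between neighboring tracks or links, and one rail at each end. We write $\sT$ for a track arc and $\sR$ for a rail.

The first vertex $\alpha$ starts $\sR,\sT,\sR$, and the last vertex $\omega$ ends $\sR,\sT,\sR$. The events are processed as in Table~\ref{tab:sweep}, with fresh vertices for every fork, join, and link. For right links, all lists are reversed. We denote the initial track arc by $\sigma$ and its head by $s$.

\begin{table}[ht]
\[
\begin{array}{l|c|l|l}
\text{event and its effect}&\text{vertex}&\text{ends}&\text{starts}\\ \hline
\text{fork}& l&\text{left }\sR&\sR,\ ll',\ la\\
\quad \sR,\sT,\sR& r&\text{right }\sR& ra,\ rr',\ \sR\\
\quad\mapsto \sR,\sT,\sR,\sT,\sR& a& la,\ \sT,\ ra&\text{none}\\
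& w&\text{none (between $ll'$ and $rr'$)}& wl',\ \sR,\ wr'\\
& l'& ll',\ wl'&\sT\\
& r'& wr',\ rr'&\sT\\ \hline
\text{join}& d&\sT,\ \sR,\ \sT&\sT\\ \hline
\text{opening of a left link}& b&\sT& bg,\ bc\\
\quad \sT\mapsto bg,qp,\sR,\sT& q&\text{none (between $bg$ and $bc$)}& qp,\ \sR,\ qc\\
& c& qc,\ bc&\sT\\ \hline
\text{closing of a left link}& f'&\text{right }\sR& f'p,\ f't\\
\quad \sR,bg,qp,\sR,\sT,\sR& p& qp,\ \sR,\ \sT,\ f'p&\text{none}\\
\quad\mapsto \sR,\sT,\sR& q'&\text{none (between $bg$ and $f't$)}& q'g,\ q'p'\\
& z&\text{left }\sR&\sR,\ zo,\ zg\\
& g& zg,\ bg,\ q'g&\text{none}\\
& f&\text{none (between $zo$ and $q'p'$)}& fo,\ ft,\ fp'\\
& p'& fp',\ q'p'&\text{none}\\
& o& zo,\ fo&\sT\\
& t& ft,\ f't&\sR
\end{array}
\]
\caption{The steps for each event, performed in the order shown.}\label{tab:sweep}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,every node/.style={inner sep=1.5pt}]
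\node (l) at (0,3) {$l$}; \node (r) at (4,3) {$r$};
\node (a) at (2,4.2) {$a$}; \node (w) at (2,5.2) {$w$};
\node (ll) at (.5,6.4) {$l'$}; \node (rr) at (3.5,6.4) {$r'$};
\draw (l)--(ll)--(w)--(rr)--(r)--(a)--(l);
\draw[ultra thick] (2,2)--(a) (ll)--(.5,7.4) (rr)--(3.5,7.4);
\draw[dashed] (0,2)--(l)--(-.7,7.4) (4,2)--(r)--(4.7,7.4) (w)--(2,7.4);
\begin{scope}[xshift=9cm]
\node (b) at (4,0) {$b$}; \node (q) at (2.8,1.1) {$q$};
\node (c) at (4,2) {$c$}; \node (ff) at (6,3.6) {$f'$};
\node (p) at (4,4.6) {$p$}; \node (qq) at (4,5.5) {$q'$};
\node (z) at (0,5.4) {$z$}; \node (g) at (1.6,6.3) {$g$};
\node (f) at (1.8,7.2) {$f$}; \node (pp) at (4,7.7) {$p'$};
\node (o) at (.5,8.6) {$o$}; \node (t) at (5,9.4) {$t$};
\draw (b)--(1.4,.8)--(g)--(qq)--(pp)--(f)--(t)--(ff)--(p)--(2,3.7)--(q)--(c)--(b);
\draw (g)--(z)--(o)--(f);
\draw[ultra thick] (4,-.9)--(b) (c)--(4,2.8) (4,3.3)--(p) (o)--(.5,10.2);
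\draw[dashed] (q)--(3,2.8) (3,3.3)--(p) (6,2.6)--(ff) (0,4.4)--(z)--(-.7,10.2) (t)--(5,10.2);
\end{scope}
\end{tikzpicture}
\caption{A fork and a left link. Arcs point upward, track arcs are thick, and rails are dashed. Other events may occur between the opening and the closing.}\label{fig:gadgets}
\end{figure}

\begin{lemma}\label{lem:block}
The block $B$ is a diagram. Its inner faces with large corners are a hexagon $(l,l',w,r',r,a)$ for each fork, and a hexagon $(z,o,f,p',q',g)$ and a decagon $(b,g,q',p',f,t,f',p,q,c)$ for each link. No rail or track arc lies on the boundary of these faces.
\end{lemma}

\begin{proof}
Follow the gaps between consecutive pending arcs. A gap begins and ends at small corners. A source other than $\alpha$ splits a gap, and a sink other than $\omega$ merges two gaps.

In a fork, the gaps $(ll',la)$ and $(ra,rr')$ merge at $a$. The result is split at $w$, and the two parts end at $l'$ and $r'$. This is the first hexagon. In a link, the gaps $(zo,zg)$ and $(q'g,q'p')$ merge at $g$. The result is split at $f$, and the parts end at $o$ and $p'$. This is the second hexagon.

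The gap $(bg,bc)$ is split at $q$, and its right part ends at $c$. Its left part $(bg,qp)$ is untouched until the closing, where it merges with $(f'p,f't)$ at $p$. The result is split at $q'$, and the left part ends at $g$. The right part merges with $(ft,fp')$ at $p'$ and ends at $t$. This is the decagon.

These faces account for all sources and sinks other than $\alpha$ and $\omega$. Every other inner face is thus a gap that is never split or merged. It is bounded by two internally disjoint directed paths and has exactly two small corners. Likewise, the outer face is bounded by two internally disjoint directed paths from $\alpha$ to $\omega$. All face boundaries are simple cycles, so $B$ is connected and satisfies (D1)--(D3).
\end{proof}

The tails of the rails are exactly the vertices named $\alpha,l,r,w,q,z,t$. The next two lemmas relate these vertices to safe routes.

\begin{lemma}\label{lem:yes}
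If the track system has a safe route, then $B$ has a completion in which no directed path starting at $s$ contains a rail.
\end{lemma}

\begin{proof}
Fix a safe route, and make the following choices from Table~\ref{tab:complete}.
\begin{itemize}
\item For a fork on the route, complete its hexagon toward the vertex $l'$ or $r'$ from which the route continues. For other forks, choose arbitrarily.
\item For a link whose opening is on the route, use mode I for the decagon and complete the hexagon toward $p'$. The new arcs are $bq',p'c,fq,pt,gp',zf$.
\item For any other link, use mode II and complete the hexagon toward $o$. The new arcs are $bq,pg,f'q',p't,go,q'f$.
\end{itemize}
By Lemma~\ref{lem:block}, this is a completion. Since the route is safe, the last rule applies to every link whose closing is on the route.

Let $U$ consist of $\omega$ and the following vertices.
\begin{itemize}
\item For each fork on the route, $a$ and the chosen one of $l',r'$.
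\item For each join on the route, $d$.
\item For each link whose opening is on the route, $b,q',g,p',c$.
\item For each link whose closing is on the route, $p,g,o$.
\end{itemize}
The head of every track arc of the route is in $U$. In particular, $s\in U$.

We check that no arc leaves $U$. Every track arc with its tail in $U$ belongs to the route. At a fork, the only other arc with its tail in $U$ leads from $a$ to the chosen vertex. For a link whose opening is visited, the other arcs are $bg,bc,bq',q'g,q'p',gp',p'c$. For a link whose closing is visited, they are $pg$ and $go$. All of these end in $U$. Since $U$ contains no tail of a rail, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose that the track system has no safe route. Let $B^*$ arise from $B$ by replacing any of the rails, and possibly $\sigma$, by diagrams. Then in every drawing of $\RR(B^*)$, some rail $uv$ of $B$ satisfies
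\[ y(s)\le y(u)<y(v)\le y(\omega). \]
\end{lemma}

\begin{proof}
The last two inequalities hold for every rail by Lemma~\ref{lem:basic}. Call a vertex $v$ of $B$ \emph{high} if $y(v)\ge y(s)$, and \emph{low} otherwise. Assume for a contradiction that all tails of rails are low. The hexagons and decagons of $B$ are still faces of $B^*$, so Lemma~\ref{lem:faces} applies to them.

We construct a route in which the head of every track arc is high. This is true for $\sigma$. When the route arrives at an event, it suffices to find an outgoing track arc with a high tail.
\begin{itemize}
\item At a fork, $a$ is high. By Lemma~\ref{lem:faces}(a), so is $l'$ or $r'$.
\item At a join, $d$ is high.
\item At an opening, $b$ is high, and hence so is $c$.
\item At a closing, $p$ is high. The vertex $t$ is low because it is the tail of a rail. By Lemma~\ref{lem:faces}(b), $g$ is high and $p'$ is low. Lemma~\ref{lem:faces}(a), applied to the hexagon $(z,o,f,p',q',g)$, shows that $o$ is high.
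\end{itemize}
So the route reaches $\omega$.

At every closing on this route, Lemma~\ref{lem:faces}(b) also gives $y(b)<y(q)$. As $q$ is the tail of a rail, $b$ is low. The route therefore does not visit the opening of that link. Thus it is safe, a contradiction.
\end{proof}

\section{Amplifying the gap}\label{sec:amplify}

Let $m\ge2$ be an upper bound on the number of arcs of $B$. For an integer $k\ge1$, put
\[ \tau=m^k,\qquad \mu=\tau m,\qquad N=\mu^k=m^{k(k+1)}. \]

\paragraph{Nesting}
Let $A_1=B$, and let $A_{i+1}$ arise from $B$ by replacing $\sigma$ with $A_i$. Put $A=A_\tau$. This diagram has at most $\mu$ arcs, and hence at most $\mu$ vertices, since all degrees are at least two. It is made of $\tau$ copies $B_1,\dots,B_\tau$ of the block, numbered from the inside. They share the vertex $\alpha$, and the top pole $\omega_i$ of $B_i$ is the vertex $s_{i+1}$ of $B_{i+1}$. The \emph{rails of $A$} are the rails of all these copies.

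\paragraph{Recursion}
Let $D_1=A$, and let $D_{j+1}$ arise from $A$ by replacing every rail with a copy of $D_j$. Then $D_j$ has at most $\mu^j$ arcs. Finally, let $D^*$ arise from $D_k$ by adding $N$ parallel arcs from $\alpha$ to $\omega$ on its right side. The diagram $D^*$ has between $N$ and $2N$ arcs and can be constructed in time polynomial in $N$.

\begin{lemma}\label{lem:gap}
If the track system has a safe route, then $D^*$ has a completion in which every directed path has length at most $2m^{2k}$. Otherwise, every drawing of $\RR(D^*)$ satisfies $y(\omega)-y(\alpha)\ge N/m^k$.
\end{lemma}

\begin{proof}
Suppose that a safe route exists, and complete every copy of the block as in Lemma~\ref{lem:yes}. Consider a directed path in the resulting completion of $A$. It cannot move from an arc of $B_i$ to an arc of a copy with a smaller index, because those copies can be entered only at the source $\alpha$. It can move into $B_i$ from a copy with a smaller index only through $s_i$, and then it uses no rail of $B_i$. Hence all rails on the path belong to one copy, so there are at most $m$ of them.

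Let $\ell_j$ be the length of a longest path in the completion of $D_j$. We obtain $\ell_1\le\mu$ and $\ell_{j+1}\le\mu+m\ell_j$. Therefore
\[ \ell_k\le\tau(m+m^2+\dots+m^k)\le2m^{2k}. \]
The $N$ added arcs do not increase this length.

Now suppose that there is no safe route. Consider a drawing of $\RR(D_j)$ and the copy of $A$ from which $D_j$ was formed. Apply Lemma~\ref{lem:no} to each $B_i$, together with everything substituted into it. We get a rail of $B_i$ whose $y$-range lies in $[y(s_i),y(\omega_i)]$. Since $\omega_i=s_{i+1}$, these $\tau$ ranges have disjoint interiors.

For $j=1$, each range has length at least $1$. For $j>1$, each is the range of a drawing of $\RR(D_{j-1})$. By induction, the poles of $D_j$ are at vertical distance at least $\tau^j$. The claim follows because $\tau^k=N/m^k$.
\end{proof}

\paragraph{Passing to the cylinder}
We turn $\RR(D^*)$ into an ortho-radial representation $\RR^\circ$. Close the bar of $\alpha$ into a cycle by an edge that continues straight from its east end to its west end. Do the same for the bar of $\omega$. The first cycle bounds the central face and the second bounds the outer face. All angles in these two faces are $180^\circ$. Both bars have at least three vertices, so the graph remains simple and biconnected, with maximum degree three. If a reference edge is required, take an eastward edge of the second cycle.

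\begin{lemma}\label{lem:wrap}
The representation $\RR^\circ$ is drawable, and its minimum number of layers equals the minimum height of $\RR(D^*)$.
\end{lemma}

\begin{proof}
Given a drawing of $\RR(D^*)$, map its rows to circles of increasing radius and its columns to rays in clockwise order, within one half-plane. Only the bars of $\alpha$ and $\omega$ meet the lowest and the highest row. Indeed, every point of the drawing on these rows lies on the outer boundary, which follows two directed paths from $\alpha$ to $\omega$. So the two added edges can complete the innermost and the outermost circle.

Conversely, consider any drawing of $\RR^\circ$. The boundary of the outer face is a closed curve without turns, so it is a circle around the origin. The angles then force all bars onto circles and all arcs to point away from the origin.

Delete the two added edges. The origin now lies in the unbounded face, so no remaining cycle winds around it. The polar angle therefore has a continuous real-valued branch $\theta$ on the remaining drawing. Taking $-\theta$ as the $x$-coordinate and the radius as the $y$-coordinate gives a crossing-free drawing of $\RR(D^*)$ with real coordinates. Replacing the coordinates by their ranks gives a grid drawing with one row for each layer.
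\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Choose a constant $k$ with $k+1>3/\eps$. Given a track system, we construct $\RR^\circ$ in polynomial time. Its number $n$ of vertices satisfies $2N\le n\le4N$.

By Lemmas~\ref{lem:draw}, \ref{lem:gap}, and~\ref{lem:wrap}, a safe route gives a drawing with at most
\[ 2m^{2k}+1\le3N^{2/(k+1)} \]
layers. If there is no safe route, every drawing has more than
\[ N/m^k=N^{1-1/(k+1)} \]
layers. We are free to take $m$ larger than any constant. The first bound is then at most $n^\eps$, and the second is at least $n^{1-\eps}$. The theorem follows from Lemma~\ref{lem:routes}.
\end{proof}

Letting $k$ grow gives a stronger bound under the Exponential Time Hypothesis. By~\cite{IPZ}, this hypothesis implies that 3-SAT formulas with $\nu$ clauses cannot be decided in time $2^{o(\nu)}$.

\begin{corollary}\label{cor:eth}
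Under the Exponential Time Hypothesis, there is a constant $C$ such that no polynomial-time algorithm approximates the minimum number of layers within a factor $n/2^{C\sqrt{\log n\log\log n}}$.
\end{corollary}

\begin{proof}
A formula with $\nu$ clauses yields a block for which we can take $\nu\le m\le\nu^{O(1)}$. Let $k=\lceil\nu^{1/3}\rceil$. Then $\log n=\Theta(k^2\log\nu)=o(\nu)$, so any time bound polynomial in $n$ is $2^{o(\nu)}$. The ratio between the two bounds in the preceding proof is at least $N/(3m^{3k})\ge n/(12m^{3k})$. Since $k\log m=\Theta(\sqrt{\log n\log\log n})$, the claim follows.
\end{proof}

\section{Area and edge lengths}\label{sec:plane}

The representation $\RR(D^*)$ already has the required gap for height, area, and total edge length. Its horizontal edges can be long, however, even when a safe route exists. We subdivide them, without knowing the route, so that a single instance works for all four objectives.

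\paragraph{Levels}
For $1\le j\le k$, the recursion creates at most $\mu^{k-j}$ arc-disjoint copies of $D_j$ in $D_k$. Each consists of at most $\mu$ \emph{pieces}, where a piece is a copy of $D_{j-1}$ or a single arc. The \emph{level} of two distinct arcs of $D_k$ is the least $j$ such that one copy of $D_j$ contains both. An arc of $D_k$ and an added arc have level $k+1$. Two added arcs have level $1$.

Each horizontal edge of $\RR(D^*)$ joins endpoints of two arcs. If these arcs have level $j$, replace the edge by a straight path of $\mu^{j-1}$ edges. Call the resulting representation $\RR^+$.

\begin{lemma}\label{lem:short}
The representation $\RR^+$ has between $2N$ and $(2k+6)N$ vertices. If the track system has a safe route, then $\RR^+$ has a drawing with at most $3m^{2k}$ rows and at most $(k+2)N$ columns, in which every edge has length at most $(k+1)m^{2k}$.
\end{lemma}

\begin{proof}
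The pieces of a copy of $D_j$ meet only at their poles. The arcs of a piece are consecutive on the bar of each of its two poles. Hence the copy has at most $2\mu$ horizontal edges of level $j$. Level $j\le k$ thus contributes at most $\mu^{k-j}\cdot2\mu\cdot\mu^{j-1}=2N$ new vertices. There are two horizontal edges of level $k+1$, and they contribute at most $2N$ more. This proves the bound on the size.

\paragraph{The order of the arcs}
Assume that a safe route exists, and take the completion constructed in Lemma~\ref{lem:gap}. We claim that the arcs of every copy $K$ of $D_j$ are consecutive in $\prec$ among the arcs of $D^*$.

The completed copy is a planar $st$-graph that is attached to the rest only at its poles. Let $e$ be an arc of $D^*$ outside $K$. If $e$ is $\uparrow$-comparable with an arc of $K$, then the witnessing path passes through a pole, so $e$ has the same relation to all arcs of $K$. If $e\to e'$ for an arc $e'$ of $K$, then the witnessing dual path reaches the face to the left of $K$, so $e$ is to the left of all arcs of $K$. The case $e'\to e$ is symmetric. This proves the claim. The $N$ added arcs come last in $\prec$, from left to right.

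\paragraph{Coordinates}
Apply Lemma~\ref{lem:draw}, placing $\prec$-consecutive arcs of level $j$ at horizontal distance $\mu^{j-1}$. Let $X_j$ be the largest horizontal extent of a copy of $D_j$, and put $X_0=0$. By the claim, $X_j\le\mu(X_{j-1}+\mu^{j-1})$, which gives $X_j\le j\mu^j$. The drawing therefore has at most $(k+2)N$ columns. By Lemma~\ref{lem:gap}, it has at most $2m^{2k}+1$ rows.

Consider a horizontal edge of $\RR(D^*)$ of level $j\le k$ within $D_k$. Its length is at most $X_j\le j\mu^j$. Its two arcs lie in different pieces of one copy of $D_j$, so some $\prec$-consecutive pair between them has level $j$. Its length is thus at least $\mu^{j-1}$. We can divide it into $\mu^{j-1}$ parts of integer lengths between $1$ and $j\mu\le km^{k+1}$.

The two edges of level $k+1$ have lengths between $N$ and $(k+1)N$, so each can be divided into $N$ parts of lengths between $1$ and $k+1$. The horizontal edges between added arcs have length $1$. Vertical edges have length at most $2m^{2k}$. All these lengths are at most $(k+1)m^{2k}$.
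\end{proof}

The second main theorem follows by comparing the two cases.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Choose a constant $k$ with $k+1>4/\eps$. Then $\RR^+$ has $n=\Theta(N)$ vertices and is constructed in polynomial time. It is drawable, and its graph is simple and biconnected with maximum degree three.

Every drawing of $\RR^+$ is also a drawing of $\RR(D^*)$. If there is no safe route, then by Lemma~\ref{lem:gap} the $N$ added arcs are vertical edges of length at least $N/m^k$. They have the same $y$-range, so they lie in distinct columns. Together with Lemma~\ref{lem:short}, this gives the following bounds on the optimal values.
\[
\begin{array}{l|c|c}
&\text{safe route}&\text{no safe route}\\ \hline
\text{height, maximum edge length}& O(m^{2k})&\ge N/m^k\\
\text{area, total edge length}& O(Nm^{2k})&\ge N^2/m^k
\end{array}
\]
For each objective, the ratio is $\Omega(N/m^{3k})=\Omega(n^{1-3/(k+1)})$. This exceeds $n^{1-\eps}$ when $m$ is large enough. The theorem follows from Lemma~\ref{lem:routes}.
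\end{proof}

\section{Conclusions}\label{sec:concl}

An ortho-radial representation can be drawn in near-linear time~\cite{Chang}, but unless $\mathrm{P}=\mathrm{NP}$, no efficient algorithm guarantees a number of layers within $n^{1-\eps}$ of the optimum. The same holds for the standard objectives of planar orthogonal compaction. Two face shapes of constant size cause the difficulty, since all other inner faces of our planar instances are vertically monotone.

Several questions remain. What is the best ratio between the trivial factor $n$ and the bound of Corollary~\ref{cor:eth}? Our satisfiable instances use polynomially many layers, so how fast can one decide whether a small number of layers suffices? Finally, our reduction relies on the decagon. Does layer minimization admit a subpolynomial approximation ratio when hexagons are the only faces that are not monotone?

\end{document}
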